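\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Qsym}{\mathsf{QSym}}
\newcommand{\Nsym}{\mathsf{NSym}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the dual immaculate Pieri rule]{A short proof of the Pieri rule for dual immaculate quasi-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual immaculate functions form a Schur-like basis of the quasi-symmetric functions.
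Bergeron, S\'anchez-Ortega and Zabrocki determined their Pieri rule, whose coefficients are $0$ and $\pm1$,
and Li gave a second proof using sign-reversing involutions. We give a short, self-contained proof.
Adjoining one variable defines a difference operator on quasi-symmetric functions, and the rule follows
from the Leibniz formula for this operator and one telescoping sum.
The left Pieri rule for the immaculate basis is obtained at the same time.
\end{abstract}

\maketitle

\section{Introduction}

Gessel's algebra $\Qsym$ of quasi-symmetric functions \cite{Ges} contains the symmetric functions.
Its graded dual is the algebra $\Nsym$ of non-commutative symmetric functions \cite{GKLLRT,MR},
which projects onto them. It is natural to ask how much of the theory of Schur functions extends to
these two larger algebras.

Berg, Bergeron, Saliola, Serrano and Zabrocki \cite{BBSSZ} lifted Bernstein's construction of the Schur
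functions to $\Nsym$. They obtained the {\it immaculate basis} $\{\fS_\alpha\}$, and with it the
{\it dual immaculate basis} $\{\fS^*_\alpha\}$ of $\Qsym$. They found a positive Pieri rule for $\fS_\alpha H_n$,
and conjectured that all coefficients in the products $H_n\fS_\alpha$ and $F_s\fS^*_\gamma$ are $0$ or $\pm1$.
Bergeron, S\'anchez-Ortega and Zabrocki \cite[Theorem 4.4]{BSZ} settled both conjectures with an explicit formula,
which has since been used to derive skew and row-strict Pieri rules \cite{NSWW}.

We know of two proofs of this formula. The one in \cite{BSZ} commutes $F_s^\perp$ past the Bernstein operators,
using further relations to remove the operators of non-positive index. This produces a signed sum over a
set of integer vectors. The main step is then to classify the vectors that contribute to a given basis element,
so that they can be cancelled. The proof of Li \cite{Li} starts from the Jacobi--Trudi expansion and the
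right Pieri rule, constructs sign-reversing involutions on skew tableaux, and analyzes their fixed points.

The purpose of this paper is to give a simpler proof. We write $\one(A)$ for $1$ if the statement $A$ is true and
for $0$ otherwise, and we establish the rule in the following form.

\begin{Theorem}\label{thm:main}
Let $\alpha$ and $\gamma$ be compositions, with $m=\ell(\alpha)$ and $s=|\alpha|-|\gamma|\ge0$. Put
\[
s_i=\sum_{j\ge i}\alpha_j-\sum_{j\ge i}\gamma_j
\qquad\text{and, for $i\le\min(m,\ell(\gamma))$,}\qquad
w_i=\one(\gamma_i\le\alpha_i)-\one(\alpha_i\le s_i).
\]
If $\ell(\gamma)=m-1$, let $k\ge1$ be minimal such that $\gamma_i=\alpha_{i+1}$ for all $k\le i<m$,
and let $r\in\{k,\dots,m\}$ be maximal such that $\alpha_k<\alpha_{k+1}<\dots<\alpha_r$.
Then the coefficient of $\fS_\gamma$ in $F_s^\perp\fS_\alpha$, which is also the coefficient of
$\fS^*_\alpha$ in $F_s\fS^*_\gamma$, is
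\[
c(\alpha,\gamma)=
\begin{cases}
w_1w_2\cdots w_m&\text{if $\ell(\gamma)=m$,}\\
w_1w_2\cdots w_{k-1}&\text{if $\ell(\gamma)=m-1$ and $r-k$ is even,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{Theorem}

The idea is to work in $\Qsym$ with the difference operator
$\partial f=f(z,x_1,x_2,\dots)-f(x_1,x_2,\dots)$, which removes the first part from the index of a dual
immaculate function. We apply the Leibniz formula to $F_s\fS^*_\gamma$ and rewrite one of its two terms as a
telescoping sum. The result is a first-order recurrence for a single sequence of integers, which can be solved
by inspection. The argument needs no commutation relations, no Bernstein operators of non-positive index, no
tableaux or involutions, and no classification of cancelling terms.

Section~\ref{sec:prelim} contains the definitions and the properties of $\partial$.
Section~\ref{sec:rules} shows that the left and dual Pieri rules have the same coefficients.
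In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} and recover the exact statement of \cite{BSZ}
as Theorem~\ref{thm:BSZ}.

\subsection{Acknowledgements}
Everything we use is proved below, but several ingredients are known in other forms.
Lemma~\ref{lem:first} is adjoint to the expression for left multiplication by $H_n$ in \cite[Proposition 2.5]{BSZ}.
Its special case \eqref{eq:dS} is equivalent to the tableau description of $\fS^*_\gamma$ in \cite{BBSSZ} and
to Grinberg's construction of $\fS^*_\gamma$ by dendriform products \cite{Gri} (see also \cite{NTT}).
The equivalence of the two Pieri rules is also due to Grinberg; see \cite[Lemma 3.1]{BSZ}.
The view of quasi-symmetric functions as iterated sums, which suggests using $\partial$, is standard
(see for example \cite{DET}). Finally, the recurrence in Proposition~\ref{prop:rec} could also be extracted from the
three commutation formulas of \cite[Section 4]{BSZ}. Our contribution is to derive it in one piece from the Leibniz
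formula, and to solve it directly for fixed $\gamma$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compositions}
A {\it composition} is a finite, possibly empty, sequence $\alpha=[\alpha_1,\dots,\alpha_m]$ of positive integers.
We write $\ell(\alpha)=m$ and $|\alpha|=\alpha_1+\dots+\alpha_m$, and $\alpha\models n$ means $|\alpha|=n$.
We set $[a,\alpha]=[a,\alpha_1,\dots,\alpha_m]$ and, when $m\ge1$, $\tail(\alpha)=[\alpha_2,\dots,\alpha_m]$.

\subsection{Non-commutative symmetric and quasi-symmetric functions}
The algebra $\Nsym$ is the free associative $\QQ$-algebra on $H_1,H_2,\dots$, with basis
$H_\alpha=H_{\alpha_1}\cdots H_{\alpha_m}$. The algebra $\Qsym$ is spanned by the power series
\[
M_\alpha=\sum_{i_1<\dots<i_m}x_{i_1}^{\alpha_1}\cdots x_{i_m}^{\alpha_m}
\]
in commuting variables. Both are graded by $|\alpha|$, and they are paired by
$\langle H_\alpha,M_\gamma\rangle=\one(\alpha=\gamma)$. For $f\in\Qsym$, the operator $f^\perp$ on $\Nsym$ is
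defined by $\langle f^\perp P,g\rangle=\langle P,fg\rangle$.

The fundamental quasi-symmetric functions $F_n$ and $F_{1^n}$ are the complete and elementary symmetric functions
$h_n$ and $e_n$, and we use the latter notation in computations. We set $h_0=e_0=1$ and $h_n=0$ for $n<0$.
Since the series $\prod_j(1-x_jt)$ and $\prod_j(1-x_jt)^{-1}$ have product $1$,
\begin{equation}\label{eq:eh}
\sum_{i\ge0}(-1)^ie_ih_{n-i}=\one(n=0)\qquad(n\in\ZZ).
\end{equation}

\subsection{The immaculate basis and its dual}
Following \cite{BBSSZ}, define
\[
\BB_aP=\sum_{i\ge0}(-1)^iH_{a+i}\,(e_i^\perp P)\quad(a\ge1,\ P\in\Nsym),
\qquad
\fS_\alpha=\BB_{\alpha_1}\cdots\BB_{\alpha_m}(1).
\]
By induction on $m$, the difference $\fS_\alpha-H_\alpha$ is a combination of elements $H_\gamma$ with
$\gamma\models|\alpha|$ lexicographically larger than $\alpha$. Hence the $\fS_\alpha$ form a homogeneous basis of $\Nsym$.
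The dual basis of $\Qsym$ is denoted by $\{\fS^*_\alpha\}$.

\subsection{Identities for the operator $\partial$}
Let $z$ be a new variable. For $f\in\Qsym$ put
\[
\tilde f=f(z,x_1,x_2,\dots),\qquad \partial f=\tilde f-f .
\]
The map $f\mapsto\tilde f$ is multiplicative, which gives the Leibniz formula
\begin{equation}\label{eq:leibniz}
\partial(fg)=g\,\partial f+\tilde f\,\partial g .
\end{equation}
Clearly $\partial1=0$ and $\partial M_{[a,\alpha]}=z^aM_\alpha$. Therefore $\partial f\in z\,\Qsym[z]$, and
\begin{equation}\label{eq:adjoint}
\langle H_aP,f\rangle=\big\langle P,\ \partial f|_{z^a}\big\rangle\qquad(a\ge1,\ P\in\Nsym),
\end{equation}
where $|_{z^a}$ extracts the coefficient of $z^a$. Finally, $\partial h_n$ is the sum of all monomials of degree $n$
that are divisible by $z$, so
\begin{equation}\label{eq:dh}
\partial h_n=z\tilde h_{n-1}=\sum_{j\ge1}z^jh_{n-j}\qquad(n\in\ZZ).
\end{equation}
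Thus $\partial h_n=0$ for $n\le0$, while $\partial h_n$ is monic of degree $n$ in $z$ for $n\ge1$.
In particular, $\partial h_1,\partial h_2,\dots$ is a basis of $z\,\Qsym[z]$ as a $\Qsym$-module.

\begin{Lemma}\label{lem:first}
Let $f\in\Qsym$, and write $\partial f=\sum_{b\ge1}f_b\,\partial h_b$ with $f_b\in\Qsym$.
Then $\langle\fS_{[a,\alpha]},f\rangle=\langle\fS_\alpha,f_a\rangle$ for every composition $[a,\alpha]$.
In particular, for every composition $[b,\gamma]$,
\begin{equation}\label{eq:dS}
\partial\fS^*_{[b,\gamma]}=\fS^*_\gamma\,\partial h_b .
\end{equation}
\end{Lemma}

\begin{proof}
Using \eqref{eq:adjoint}, \eqref{eq:dh} and \eqref{eq:eh} in turn,
\[
\langle\BB_a\fS_\alpha,f\rangle
=\Big\langle\fS_\alpha,\sum_{i\ge0}(-1)^ie_i\,\partial f|_{z^{a+i}}\Big\rangle
=\Big\langle\fS_\alpha,\sum_{b\ge1}f_b\sum_{i\ge0}(-1)^ie_ih_{b-a-i}\Big\rangle
=\langle\fS_\alpha,f_a\rangle .
\]
For $f=\fS^*_{[b,\gamma]}$ the left side is $\one(a=b)\one(\alpha=\gamma)$ for all $\alpha$,
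so $f_a=\one(a=b)\,\fS^*_\gamma$.
\end{proof}

\section{The Pieri rules}\label{sec:rules}

For arbitrary compositions $\alpha$ and $\gamma$, define
\[
c(\alpha,\gamma)=\big\langle\fS_\alpha,\ h_{|\alpha|-|\gamma|}\,\fS^*_\gamma\big\rangle .
\]
We allow $|\alpha|<|\gamma|$, in which case $c(\alpha,\gamma)=0$. By duality, for $s\ge0$,
\[
F_s^\perp\fS_\alpha=\sum_{\gamma\models|\alpha|-s}c(\alpha,\gamma)\,\fS_\gamma
\qquad\text{and}\qquad
F_s\,\fS^*_\gamma=\sum_{\alpha\models|\gamma|+s}c(\alpha,\gamma)\,\fS^*_\alpha .
\]
The same numbers govern the left Pieri rule. Indeed, for $n\ge1$, equations \eqref{eq:adjoint}--\eqref{eq:dS} give
$\langle H_n\fS_\alpha,\fS^*_{[b,\gamma]}\rangle=\langle\fS_\alpha,h_{b-n}\fS^*_\gamma\rangle$, that is,
\[
H_n\fS_\alpha=\sum_{s\ge0}\ \sum_{\gamma\models|\alpha|-s}c(\alpha,\gamma)\,\fS_{[n+s,\gamma]} .
\]
Theorem~\ref{thm:main} therefore determines all three expansions. Since each $w_i$ is $0$ or $\pm1$,
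it also proves the two conjectures of \cite{BBSSZ}.

\section{Proof of the Pieri rule}\label{sec:proof}

To apply Lemma~\ref{lem:first} to $h_s\fS^*_\gamma$, we must expand the right side of the Leibniz formula
in the basis $\{\partial h_a\}$. This takes one identity.

\begin{Lemma}\label{lem:telescope}
For $b\ge1$ and $s\in\ZZ$,
\[
\tilde h_s\,\partial h_b=\sum_{a\ge1}\big(\one(b\le a)-\one(a\le s)\big)\,h_{s+b-a}\,\partial h_a .
\]
\end{Lemma}

\begin{proof}
For any integers $u,v$, the relations $\tilde h_n=h_n+\partial h_n$ and $\partial h_n=z\tilde h_{n-1}$ give
\[
h_u\,\partial h_v-h_v\,\partial h_u
=\tilde h_u\,\partial h_v-\tilde h_v\,\partial h_u
=z\tilde h_u\tilde h_{v-1}-z\tilde h_{u-1}\tilde h_v .
\]
Sum this over $(u,v)=(s-j,b+j)$ for $j\ge0$; the terms with $j>s$ vanish.
The right side telescopes to $z\tilde h_s\tilde h_{b-1}=\tilde h_s\,\partial h_b$. The left side sums to
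$\sum_{a\ge b}h_{s+b-a}\,\partial h_a-\sum_{a\le s}h_{s+b-a}\,\partial h_a$, and $\partial h_a=0$ for $a\le0$.
\end{proof}

\begin{Proposition}\label{prop:rec}
We have $c([\,],\gamma)=\one(\gamma=[\,])$ and $c(\alpha,[\,])=\one(\ell(\alpha)\le1)$.
If $\alpha$ and $\gamma$ are both non-empty and $s=|\alpha|-|\gamma|\in\ZZ$, then
\[
c(\alpha,\gamma)=\one(\tail(\alpha)=\gamma)+w\cdot c(\tail(\alpha),\tail(\gamma)),
\qquad w=\one(\gamma_1\le\alpha_1)-\one(\alpha_1\le s).
\]
\end{Proposition}

\begin{proof}
The case $\alpha=[\,]$ is immediate from the definition, so let $\alpha$ be non-empty.
Lemma~\ref{lem:first} with $f=h_{|\alpha|}$ gives
$c(\alpha,[\,])=\one(\alpha_1=|\alpha|)\langle\fS_{\tail(\alpha)},1\rangle=\one(\ell(\alpha)=1)$.
If $\gamma$ is also non-empty, then \eqref{eq:leibniz} and \eqref{eq:dS} give
\[
\partial(h_s\fS^*_\gamma)=\fS^*_\gamma\,\partial h_s+\fS^*_{\tail(\gamma)}\,\tilde h_s\,\partial h_{\gamma_1}.
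\]
By Lemma~\ref{lem:telescope}, the coefficient of $\partial h_{\alpha_1}$ here is
$\one(\alpha_1=s)\,\fS^*_\gamma+w\,h_{s+\gamma_1-\alpha_1}\fS^*_{\tail(\gamma)}$.
By Lemma~\ref{lem:first}, its pairing with $\fS_{\tail(\alpha)}$ is $c(\alpha,\gamma)$.
This is the stated recurrence, because $\tail(\alpha)=\gamma$ already forces $\alpha_1=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\min(m,\ell(\gamma))$, and put $c_i=c([\alpha_i,\alpha_{i+1},\dots],[\gamma_i,\gamma_{i+1},\dots])$ for
$1\le i\le n+1$. We want $c_1$. Proposition~\ref{prop:rec} says that $c_{n+1}=\one(m-1\le\ell(\gamma)\le m)$ and
\[
c_i=\one\big([\alpha_{i+1},\alpha_{i+2},\dots]=[\gamma_i,\gamma_{i+1},\dots]\big)+w_i\,c_{i+1}\qquad(1\le i\le n).
\]
If $\ell(\gamma)\ne m-1$, the two compositions being compared always have different lengths.
Thus $c_1=w_1\cdots w_n\,c_{n+1}$, which is $w_1\cdots w_m$ if $\ell(\gamma)=m$ and $0$ otherwise.

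If $\ell(\gamma)=m-1$, they are equal exactly when $i\ge k$, so $c_1=w_1\cdots w_{k-1}\,c_k$.
For $k\le i<m$ we have $\gamma_i=\alpha_{i+1}$ and $s_i=\alpha_i$, and the recurrence becomes
\[
c_i=1-\one(\alpha_i<\alpha_{i+1})\,c_{i+1},\qquad c_m=1 .
\]
Hence $(c_r,c_{r-1},\dots,c_k)=(1,0,1,0,\dots)$, so $c_k=\one(r-k\text{ is even})$.
\end{proof}

It remains to translate the result into the notation of \cite{BSZ}. Fix $s>0$ and a composition $\alpha$ of length $m$.
For $\beta\in\ZZ^m$, put $t_i=s-(\beta_1+\dots+\beta_{i-1})$ and $\sgn(\beta)=(-1)^{\#\{i\,:\,\beta_i<0\}}$.
The conditions imposed on $\beta$ in \cite{BSZ} are the following.
\begin{itemize}
\item[(Z1)] $t_i\ge0$ for all $i$, and $t_{m+1}=0$.
\item[(Z2)] $\beta_i\le\alpha_i$ for all $i$, with equality at most once.
\item[(Z3)] For $1\le i\le m$:
\begin{itemize}
\item[(a)] if $\alpha_i>t_i$, then $0\le\beta_i\le t_i$;
\item[(b)] if $\alpha_i=t_i$, then $\beta_i<0$ or $(\beta_i,\dots,\beta_m)=(\alpha_i,0,\dots,0)$;
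\item[(c)] if $\alpha_i<t_i$, then $\beta_i<0$.
\end{itemize}
\end{itemize}

\begin{Theorem}[{\cite[Theorem 4.4]{BSZ}}]\label{thm:BSZ}
Let $\gamma\models|\alpha|-s$. With $k$ and $r$ as in Theorem~\ref{thm:main}, put
\[
\beta=
\begin{cases}
\alpha-\gamma&\text{if $\ell(\gamma)=m$,}\\
(\alpha_1-\gamma_1,\dots,\alpha_{k-1}-\gamma_{k-1},\alpha_k,0,\dots,0)&\text{if $\ell(\gamma)=m-1$ and $r-k$ is even.}
\end{cases}
\]
The coefficient of $\fS_\gamma$ in $F_s^\perp\fS_\alpha$ is $\sgn(\beta)$ if one of these two cases occurs and
$\beta$ satisfies {\rm(Z1)--(Z3)}. Otherwise it is $0$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:main} the coefficient vanishes outside the two cases, and in them it is $w_1\cdots w_p$,
where $p=m$ or $p=k-1$ respectively. A non-zero $w_i$ with $i\le p$ is $-1$ exactly when $\beta_i<0$,
so a non-zero product equals $\sgn(\beta)$. We check that (Z1)--(Z3) hold exactly when the product is non-zero.

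We have $t_i=s_i$ for $i\le p+1$, the value $s_{p+1}$ is $0$ or $\alpha_k$ respectively, and $t_i=0$ for $i>p+1$.
So (Z2) always holds, as do (Z1) and (Z3) at the indices $i>p$.
For $i\le p$ we have $\beta_i<\alpha_i$, and the bound $\beta_i\le t_i$ in (Z3a) just says $t_{i+1}\ge0$.
The conditions therefore reduce to
\[
\big(\beta_i\ge0\iff\alpha_i>s_i\big)\qquad\text{and}\qquad s_i\ge0\qquad\text{for all $i\le p$.}
\]
The first of these says $w_i\ne0$. If it holds for all $i\le p$, the second is automatic:
$s_i<0$ would force $\beta_i\ge0$, hence $s_{i+1}=s_i-\beta_i<0$, and eventually $s_{p+1}<0$.
\end{proof}

The positivity statement for partitions can also be read from the product.

\begin{Corollary}[{\cite[Corollary 4.6]{BSZ}}]
Let $\lambda$ be a non-empty partition and $s>0$. Every coefficient of $F_s^\perp\fS_\lambda$ in the immaculate basis is $0$ or $1$.
Moreover, $F_s^\perp\fS_\lambda=\fS_{\tail(\lambda)}$ if $s=\lambda_1$, and $F_s^\perp\fS_\lambda=0$ if $s>\lambda_1$.
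\end{Corollary}

\begin{proof}
Let $c(\lambda,\gamma)=w_1\cdots w_p\ne0$ as above. Setting $\lambda_{m+1}=0$, we have $s_{p+1}=\lambda_{p+1}$.
Suppose some factor is $-1$, and let $w_i$ be the last one. Then $s_{i+1}>s_i\ge\lambda_i$.
But $s_{i+1}\le\lambda_{i+1}\le\lambda_i$, since either $i=p$ or $w_{i+1}=1$. This contradiction shows that every factor is $1$.
If $s\ge\lambda_1$, then $w_1$ cannot be $1$, so $p=0$ and $\gamma=\tail(\lambda)$.
This requires $s=\lambda_1$, and then $k=r=1$ and the coefficient is $1$.
\end{proof}

\begin{Example}
Let $\alpha=[2,4,3]$ and $s=2$, so that $\gamma\models7$. For $\gamma=[4,3]$ we have $k=1$ and $r=2$, and the
coefficient is $0$. Any other $\gamma$ of length $2$ has $k=r=3$ and coefficient $w_1w_2$, while a composition
of length $3$ has coefficient $w_1w_2w_3$. Here $w_1=-\one(\gamma_1\ge3)$ and $s_2=\gamma_1$.
If $\gamma_1\ge3$, then $\gamma_2\le4$, so $w_2=\one(\gamma_1=3)$. If $\gamma_1=3$ and $\ell(\gamma)=3$, then $w_3=1$. Therefore
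\[
F_2^\perp\fS_{243}=-\fS_{313}-\fS_{322}-\fS_{331}-\fS_{34}.
\]
\end{Example}

\end{document}
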